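# Stability implies the Brownian approximation for priority queueing networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy traffic limit theorems for multiclass queueing networks rest on three hypotheses that are verified one network at a time: a condition on the reflection matrix, state space collapse, and stability of the limiting diffusion. We show that under static buffer priorities all three follow from stability of the network. Suppose that, at loads just below one, the fluid model stays stable under small departures from the priority rule. Then the reflection matrix is a $\mathcal P$-matrix, the high-priority buffers collapse, and the reflecting Brownian motion is positive recurrent. The queue length process and its stationary distribution both converge, assuming only finite second moments. If the hypothesis fails, arbitrarily small departures from the priority rule make the stochastic network diverge. For two stations we give an explicit necessary and sufficient condition for the approximation to hold under every priority rule.

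## 1. Introduction

We study open queueing networks with $d$ single-server stations and $K$ customer classes, operating under a preemptive static buffer priority rule. Let $Z^{(r)}(\infty)$ be the steady-state vector of class populations when each station has spare capacity of order $r$. The steady-state Brownian approximation is the statement
$$
rZ^{(r)}(\infty)\Rightarrow (Z^*(\infty),0)\qquad\text{as } r\downarrow0. \tag{1.1}
$$
Here $Z^*$ is a $d$-dimensional semimartingale reflecting Brownian motion (SRBM) describing the lowest-priority class at each station, and all other classes vanish.

For generalized Jackson networks, where $K=d$, (1.1) was proved by Gamarnik and Zeevi [17] and Budhiraja and Lee [5]. Braverman, Dai and Miyazawa [3] gave a proof based on the basic adjoint relationship. They named two obstacles to a multiclass version: state space collapse, and the loss of the $\mathcal M$-matrix structure of the reflection matrix. The obstacles are real. A multiclass network can be unstable at subcritical loads [19], and its Brownian model need not exist [13].

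The general multiclass theorems therefore assume versions of the following conditions.

- (a) The reflection matrix exists and is completely-$\mathcal S$.
- (b) The high-priority buffers of the critically loaded fluid model drain.
- (c) The fluid paths of the SRBM are attracted to the origin.

Process limits under (a) and (b) are due to Bramson [1], Williams [22] and Bramson and Dai [2]; see also Chen and Zhang [7] and Chen and Ye [6]. Gurvich [18] and Ye and Yao [23] obtained (1.1) by adding a stability condition of type (c) and moment assumptions well above the second. Braverman, Dai and Miyazawa [4] need only $2+\delta$ moments. They assume stability, steady-state collapse and a "tight" reflection matrix, and they ask how these three conditions are related. Dai, Ji and Miyazawa [11] show that tightness can fail even in first-buffer-first-served reentrant lines, and leave (1.1) open in that case.

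This paper derives (a), (b), (c) and (1.1) from one hypothesis, which concerns stability alone. Call the network *robustly stable* if, at loads just below one, its fluid model does not diverge under any policy sufficiently close to the priority rule. The hypothesis mentions neither collapse nor the reflection matrix. For two stations it is equivalent to (a) and (b). It also leads to a criterion, stated in terms of mean service times and routing, under which (1.1) holds for all priority rules at once.

We now outline the proof. When all servers run at the critical speed, workload can only increase, and it increases only through idleness. We first show that robust stability bounds the set of reachable states (Lemma 3.3). We then start from a reachable state of almost maximal workload. From there no bottleneck station can come close to being empty, since it could then be idled. The lowest-priority buffers therefore act as infinite supplies, and the network with infinite supplies is confined to a bounded set (Lemma 4.1). That network is homogeneous, so any persistent oscillation in it could be slowly inflated. Hence there is none, which is state space collapse. Applying the argument to every subset of stations, together with a degree computation, shows that all principal minors are positive.

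Zhao, Gurvich and Hasenbein [24] argue in the opposite direction, deducing stability from collapse and a Skorohod problem. Testing stability against small state and velocity errors is a standard idea in control theory [8]. Stability under faster service appears in [10]. The Lyapunov functions in Section 7 are of the kind used in [12, 14].

Section 2 describes the model and states the results. Section 3 collects ways of perturbing fluid solutions, and Section 4 contains the central proposition. Sections 5–7 prove the main results. One lemma is proved in the Appendix.

### 1.1. Notation

Vectors are columns, and vector inequalities are componentwise. We write $e$ for a vector of ones, $e^{(k)}$ for a unit vector, and $|z|=\sum_k|z_k|$. Index sets used as subscripts denote subvectors and submatrices. Statements about derivatives and service efforts hold at almost every time.

A $\mathcal P$-matrix has positive principal minors. An $\mathcal M$-matrix is a $\mathcal P$-matrix with nonpositive off-diagonal entries. A matrix is completely-$\mathcal S$ if each principal submatrix maps some positive vector to a positive vector. The inverse of a $\mathcal P$-matrix is a $\mathcal P$-matrix, and every $\mathcal P$-matrix is completely-$\mathcal S$.

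## 2. Heavy traffic approximation

### 2.1. Network description

The stations are $\mathcal J=\{1,\dots,d\}$. Class $k\in\{1,\dots,K\}$ is served at station $s(k)$, and the classes at each station are strictly ranked. Let $H(k)$ be the set of classes at $s(k)$ ranked at least as high as $k$. Let $\ell(j)$ be the lowest class at station $j$, let $\mathcal L=\{\ell(j):j\in\mathcal J\}$, and let $\mathcal H$ be the set of remaining, *high-priority*, classes. Each server works on the first customer of its highest nonempty class, with preemptive resume.

Class $k$ has service requirements $v_k(i)$ with mean $m_k$. It has routing vectors $\phi_k(i)\in\{0,e^{(1)},\dots,e^{(K)}\}$ with mean $p_k$, the transpose of row $k$ of the routing matrix $P$. If it has external arrivals, it has interarrival times $u_k(i)$ with mean $1/\lambda_k$; otherwise $\lambda_k=0$.

These sequences are i.i.d., mutually independent, and independent of the initial state. Interarrival and service times are positive and have finite variance. Their squared coefficients of variation are $c_{e,k}^2$ and $c_{s,k}^2$. The spectral radius of $P$ is less than one, and $\alpha=(I-P^T)^{-1}\lambda>0$.

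Put $M=\operatorname{diag}(m)$, $\mathsf C_{jk}=1(s(k)=j)$, $F_{kl}=1(l\in H(k))$, and
$$
B=(I-P^T)M^{-1},\qquad \bar a=B^{-1}\lambda=M\alpha,\qquad V=\mathsf CB^{-1}.
$$
The entry $V_{jk}\ge0$ is the expected work that a class $k$ customer will still bring to station $j$. In particular $V_{s(k),k}\ge m_k$. Let $Q$ be the $d\times d$ matrix with entries $Q_{ij}=V_{i,\ell(j)}$. We assume that the network is critically loaded at unit speed:
$$
\mathsf C\bar a=e .
$$

### 2.2. A sequence of networks and its fluid models

Fix a vector $b>0$. In network $r$, server $j$ works at speed $1+rb_j$. The Markov state is $X^{(r)}=(Z^{(r)},U^{(r)})$, where $U^{(r)}$ lists the residual interarrival times and residual service requirements. As in [3], the next service requirement of a class is drawn when the previous service ends.

A *path* is a pair $(Z,a)$, with measurable efforts $a(t)\ge0$ satisfying $\mathsf Ca\le 2e$, such that $Z$ is Lipschitz and
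$$
\dot Z=\lambda-Ba=B(\bar a-a).
$$
Let $L$ be a bound on $|\dot Z|$ for all paths. Along any path the workload $W=VZ$ and the vector $FB^{-1}Z$ satisfy
$$
\dot W=e-\mathsf Ca,\qquad \tfrac{d}{dt}FB^{-1}Z=F\bar a-Fa. \tag{2.1}
$$

A *priority solution* with capacities $c$ is a path with $Z\ge0$, $\mathsf Ca\le c$ and
$$
Z_k>0\ \Longrightarrow\ (Fa)_k=c_{s(k)}. \tag{2.2}
$$
It is *critical* if $c=e$.

We use the standard compactness argument without further comment. Cumulative efforts are uniformly Lipschitz, and (2.2) survives locally uniform limits in which noise, thresholds and tolerances vanish. In particular, priority solutions exist from every initial state. To see this, use time steps of length $h$, serve at each station the highest class holding at least $Lh$, and let $h\downarrow0$.

For $0<\eta\le1$ and $0\le\varepsilon\le\eta$, an *$(\eta,\varepsilon)$-solution* is a path with $Z\ge0$ and
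$$
\mathsf Ca\le(1+\eta)e,\qquad Z_k>\eta|Z|\ \Longrightarrow\ (\mathsf Ca)_{s(k)}\ge1+\varepsilon\ \text{ and }\ (Fa)_k\ge1-\eta. \tag{2.3}
$$
Thus a server may overlook buffers that are small relative to the population. It may divert a small part of its effort to lower classes, and it may vary its speed slightly. A server with a large buffer must still work at rate at least $1+\varepsilon$. Both solution classes are invariant under time shifts, concatenation, and the scaling $Z\mapsto nZ(\cdot/n)$.

**Definition.** The network is *robustly stable* if there is $\eta\in(0,1]$ such that, for every $\varepsilon\in(0,\eta]$, every $(\eta,\varepsilon)$-solution on $[0,\infty)$ satisfies $\liminf_{t\to\infty}|Z(t)|/t=0$.

This only excludes linear growth. It is weaker than asking these solutions to drain.

### 2.3. Semimartingale reflecting Brownian motions

When $Q$ is invertible, set $R=Q^{-1}$ and $\Sigma=RV\Gamma V^TR^T$, where
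$$
\Gamma=\operatorname{diag}(\lambda_kc_{e,k}^2)+\sum_k\alpha_k\Big[\operatorname{diag}(p_k)-p_kp_k^T+c_{s,k}^2(e^{(k)}-p_k)(e^{(k)}-p_k)^T\Big].
$$
The SRBM is a continuous process
$$
Z^*(t)=Z^*(0)+\beta(t)-Rbt+RY(t)\ge0 .
$$
Here $Y(0)=0$, and $Y_j$ is continuous, nondecreasing, and increases only when $Z^*_j=0$. The process $\beta$ is a driftless Brownian motion with covariance $\Sigma$, and it is a martingale for a filtration to which $Z^*$ and $Y$ are adapted. The *fluid paths* of the SRBM solve the same system with $\beta=0$.

We use three published facts, valid for completely-$\mathcal S$ matrices $R$.

- **(F1)** [20] If $\Sigma$ is positive definite, the SRBM exists and is unique in law for each initial distribution.
- **(F2)** [21, Theorem 5.1] Let $z=x+Ry\ge0$ be right continuous with left limits, where each $y_j$ is nondecreasing and increases only when $z_j=0$. On any interval, the oscillations of $z$ and $y$ are at most a constant, depending only on $R$, times the oscillation of $x$.
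- **(F3)** [16, Theorem 2.6] If $\Sigma$ is positive definite and all fluid paths tend to $0$, the SRBM is positive recurrent and has a unique stationary distribution.

### 2.4. Main results

**Theorem 2.1.** *Suppose the network is robustly stable.*

*(a) $Q$ is a $\mathcal P$-matrix. Hence $R$ exists and is completely-$\mathcal S$.*

*(b) There is a constant $T_0$ such that every critical priority solution is constant, with $Z_{\mathcal H}=0$, from time $T_0|Z_{\mathcal H}(0)|$ onward.*

*(c) For every $b>0$, every fluid path of the SRBM reaches the origin and stays there.*

**Theorem 2.2.** *Suppose the network is robustly stable and $\Sigma$ is positive definite. Fix $b>0$.*

*(a) If $r(Z^{(r)}_{\mathcal L}(0),Z^{(r)}_{\mathcal H}(0),U^{(r)}(0))\Rightarrow(\zeta,0,0)$, then $rZ^{(r)}(\cdot/r^2)\Rightarrow(Z^*,0)$, where $Z^*$ is the SRBM started from $\zeta$.*

*(b) The SRBM has a unique stationary distribution. For small $r$, let $X^{(r)}(\infty)$ have any stationary distribution of $X^{(r)}$. Then $\mathbb P(r|X^{(r)}(\infty)|>y)\le C/y$ for all $y>0$, with $C$ independent of $r$, and (1.1) holds.*

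Stationary distributions exist, for instance, when the interarrival times are unbounded and spread out. This follows from [9], because Lemma 3.4 below shows that the fluid model of network $r$ is stable.

The next theorem describes what happens without robust stability, and gives a converse.

**Theorem 2.3.** *(a) Suppose the network is not robustly stable. For every $\eta\in(0,1]$ there are $\varepsilon>0$, an initial state, and deterministic efforts $a(t)$ with the following property. If class $k$ of the stochastic network is processed at rate $a_k(t)$, then with probability at least $1/2$ no buffer ever empties, (2.3) always holds, and $|Z(t)|$ grows linearly.*

*(b) Suppose $R$ exists and is an $\mathcal M$-matrix, and*
$$
\sup\{|Z_{\mathcal H}(t)|:\ Z\text{ a critical priority solution},\ |Z(0)|\le1\}\to0\quad\text{as }t\to\infty. \tag{2.4}
$$
*Then the network is robustly stable. In particular, for $d=2$, robust stability holds if and only if $R$ is completely-$\mathcal S$ and (2.4) holds.*

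**Corollary 2.1.** *The network is robustly stable in each of the following cases.*

*(a) The priority rule is arbitrary, and there is a nonnegative $d\times d$ matrix $\Theta$, with spectral radius less than one, such that $V_{jk}\le(\Theta V)_{jk}$ whenever $s(k)\ne j$.*

*(b) The priority rule is arbitrary, $d=2$, and*
$$
q_1q_2<1,\qquad\text{where}\quad q_1=\max_{s(k)=2}\frac{V_{1k}}{V_{2k}},\quad q_2=\max_{s(k)=1}\frac{V_{2k}}{V_{1k}} .
$$

*(c) The network is a reentrant line under first-buffer-first-served or last-buffer-first-served priorities.*

*Conversely, if $d=2$ and $q_1q_2\ge1$, then for some priority rule $R$ is undefined or not completely-$\mathcal S$.*

Case (a) contains generalized Jackson networks, with $\Theta=MP^TM^{-1}$. For the two-station, five-class line of [4], case (b) reads $m_5<m_4$. That is the condition found there for one priority rule, and it now covers all twelve.

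**Remark 2.1.** Stability of the exact priority rule is not enough. Take the Rybko–Stolyar network [19] with routes $1\to2$ and $3\to4$, classes $1,4$ at station 1, unit arrival rates and all means $1/2$. At speeds above one, $\max(W_1,W_2)$ is a Lyapunov function for every non-idling policy. Yet $Q$ is singular when classes $1$ and $3$ are lowest.

## 3. Perturbations of fluid solutions

Let $\bar a_*=\min_k\bar a_k\le1$. Mixing a little of $\bar a$ into an effort vector slows the path down and makes room to steer it.

**Lemma 3.1.** *Let $0<\theta<1$, $a\ge0$, $\mathsf Ca\le2e$ and $|B^{-1}u|\le\theta\bar a_*$. Then $a'=(1-\theta)(a-B^{-1}u)+\theta\bar a$ is nonnegative, and*
$$
B(\bar a-a')=(1-\theta)\big(B(\bar a-a)+u\big),\qquad \mathsf Ca'-e=(1-\theta)(\mathsf Ca-e-Vu).
$$
*Moreover $|(Fa')_k-(Fa)_k|\le3\theta$ for every $k$.*

*Proof.* Nonnegativity and the two identities follow by substitution. For the last claim, write $a'-a=\theta(\bar a-a)-(1-\theta)B^{-1}u$. ∎

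For $J\subset\mathcal J$, put $\mathcal L_J=\{\ell(j):j\in J\}$. Let $\mathcal N$ be the set of all other classes, and write $x=Z_{\mathcal N}$. If $Q_{JJ}$ is invertible, each $x\in\mathbb R^{\mathcal N}$ has a unique extension $\iota x\in\mathbb R^K$ with $(V\iota x)_J=0$. By (2.1), every path with $(\mathsf Ca)_J=e$ satisfies
$$
Z(t)-Z(0)=\iota\big(x(t)-x(0)\big). \tag{3.1}
$$
Choose $\gamma_0>0$ so that $\gamma_0|B^{-1}\iota x|\le\bar a_*|x|$ for all $x$. When $J=\emptyset$, $\iota$ is the identity.

**Lemma 3.2 (dilation).** *Suppose $Q_{JJ}$ is invertible, $0<\varepsilon\le\theta\le1/4$, and $\gamma=\gamma_0\varepsilon$. Let $(Z,a)$ be a path on $[0,s_0]$ along which $x$ never vanishes, $\mathsf Ca\le(1+\theta)e$, and $(\mathsf Ca)_J=e$. Put*
$$
g(s)=\exp\Big(\gamma\int_0^s\frac{ds'}{|x(s')|}\Big),\qquad t(s)=\frac1{1-\theta}\int_0^sg(s')\,ds'.
$$
*There is a path $(\tilde Z,\tilde a)$ with $\tilde Z(0)=Z(0)$ and $\tilde x(t(s))=g(s)x(s)$. At corresponding times it satisfies*
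$$
\mathsf C\tilde a\le(1+4\theta)e,\qquad(\mathsf C\tilde a)_J=e,\qquad F\tilde a\ge Fa-3\theta e,
$$
*and $(\mathsf C\tilde a)_j\ge1$ whenever $(\mathsf Ca)_j\ge1+\varepsilon$. If $|\tilde x|\le A$ throughout, then $s_0\le A/\gamma$.*

*Proof.* Define $\tilde Z(t(s))=Z(0)+\iota(g(s)x(s)-x(0))$. By (3.1), its derivative in $t$ is $(1-\theta)(\dot Z+u)$, where $u=\gamma\,\iota x/|x|$. We have $(Vu)_J=0$ and $|Vu|\le|B^{-1}u|\le\varepsilon\bar a_*$. Lemma 3.1 now supplies $\tilde a$.

For the last claim, $(1/g)'=-\gamma/(g|x|)\le-\gamma/A$, while $1/g$ starts at $1$ and stays positive. ∎

The next lemma turns a large transient into linear growth. It is proved in the Appendix.

**Lemma 3.3.** *Fix $\eta\in(0,1]$. Suppose there is no constant $C$ such that $|Z(t)|\le C|Z(0)|$ for all $(\eta/2,0)$-solutions and all $t$. Then there are $\varepsilon,c_0>0$ and an $(\eta,\varepsilon)$-solution $(Z,a)$ on $[0,\infty)$ with the following property. Every function $Z'$ with $|Z'(t)-Z(t)|\le c_0(1+t)$ is strictly positive, satisfies (2.3) with the efforts $a$, and has $|Z'(t)|\ge c_0(1+t)$.*

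From here to the end of Section 6 we assume robust stability, and we put $\eta_0=\eta/2$. By Lemma 3.3 there is $C_*\ge1$ such that
$$
|Z(t)|\le C_*|Z(0)|\qquad\text{for every $(\eta_0,0)$-solution.} \tag{3.2}
$$

A *noisy solution of level $\sigma$* for network $r$ consists of efforts $a\ge0$ with $\mathsf Ca\le c=e+rb$, together with a function
$$
Z(s)=Z(0)+\lambda s-B\int_0^sa(s')\,ds'+\xi(s)\ge0,\qquad |\xi(s)|\le\sigma,
$$
such that (2.2) holds. The following estimate takes the place of Lipschitz continuity of the Skorohod map.

**Lemma 3.4.** *There is $C_1$ such that, for all small $r$, every noisy solution of level $\sigma$ on $[0,t]$ satisfies:*

*(a) $\sup_{s\le t}|Z(s)|\le C_1(|Z(0)|+\sigma)$;*

*(b) $|Z(t)|\le C_1\sigma$ if $t\ge C_1|Z(0)|/r$.*

*Proof.* Put $\hat Z=Z-\xi+\sigma e$. Then $(\hat Z,a)$ is a path, and $Z\le\hat Z\le Z+2\sigma e$. Take $r\max_j b_j\le\eta_0/4$.

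On an interval where $\eta_0|\hat Z|>2\sigma$, the inequality $\hat Z_k>\eta_0|\hat Z|$ forces $Z_k>0$. So $\hat Z$ is an $(\eta_0,0)$-solution on that interval, and (3.2) gives (a).

Now apply Lemma 3.2 on such an interval, with $J=\emptyset$, $\theta=\eta_0/4$ and $\varepsilon=r\min_j b_j$. The dilated path is again an $(\eta_0,0)$-solution, so (3.2) bounds it. Hence $|\hat Z|$ is at most $2\sigma/\eta_0$ at some time before $C_*|\hat Z(0)|/(\gamma_0\varepsilon)$. Afterwards it stays below $2C_*\sigma/\eta_0$, again by (3.2).

This proves (b) when $\sigma\le|Z(0)|$, since then $|\hat Z(0)|\le(K+1)|Z(0)|$. When $\sigma>|Z(0)|$, part (b) follows from (a) after enlarging $C_1$. ∎

## 4. Saturated stations: the central proposition

Fix $J\subset\mathcal J$, and capacities $c$ with $c_j=1$ for $j\in J$. A *$J$-saturated solution* is a path with $x\ge0$, $\mathsf Ca\le c$ and $(\mathsf Ca)_J=e$, for which (2.2) holds for all $k\in\mathcal N$. The coordinates in $\mathcal L_J$ are unrestricted, so those classes have infinite supplies. Such solutions exist from every initial state, by the scheme of Section 2.2.

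**Proposition 4.1.** *There are $\varepsilon_0>0$ and $C_2$ such that the following hold for every $J$.*

*(a) $Q_{JJ}$ is invertible.*

*(b) Every $J$-saturated solution with $e\le c\le(1+\varepsilon_0)e$ satisfies $|x(t)|\le C_2|x(0)|$.*

*(c) If $J=\mathcal J$, then $x=Z_{\mathcal H}$ reaches $0$ in finite time.*

There are finitely many sets $J$, so we may fix one. For $\theta>0$, a *trial path* is a path with $x\ge0$, $(\mathsf Ca)_J=e$ and $\mathsf Ca\le(1+\theta)e$, such that
$$
k\in\mathcal N,\ Z_k>\tfrac12\ \Longrightarrow\ (\mathsf Ca)_{s(k)}\ge1\ \text{ and }\ (Fa)_k\ge1-\theta .
$$
Put $C_0=C_*/\eta_0$.

**Lemma 4.1.** *There are $\theta\in(0,\eta_0]$ and a state $z^*\ge0$ such that every trial path from $z^*$ satisfies $|Z|\le C_0$.*

*Proof.* Call a path *admissible* if $Z\ge0$, $\mathsf Ca\le(1+\eta_0)e$, and $Z_k>1$ implies $(\mathsf Ca)_{s(k)}\ge1$ and $(Fa)_k\ge1-\eta_0$. Such a path is an $(\eta_0,0)$-solution whenever $|Z|\ge1/\eta_0$. By (3.2), the set $\mathcal R$ of states reachable from $0$ by admissible paths lies in $\{|z|\le C_0\}$.

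Put
$$
f(z)=\sum_{j\in J}(Vz)_j,\qquad \tau=\frac1{2L},\qquad \mathcal R'=\Big\{z\in\mathcal R:f(z)>\sup_{\mathcal R}f-\tau\Big\}.
$$

*Step 1: in every state of $\mathcal R'$, each station $j\in J$ has a class exceeding $1/2$.* Suppose not. Switch server $j$ off, and run a priority solution with the other capacities equal to one, for time $\tau$. The classes at $j$ stay at most $1$, so this path is admissible. By (2.1), $f$ increases by at least $\tau$. This contradicts the definition of $\mathcal R'$.

Call a time *$j$-quiet* if no high-priority class at station $j$ exceeds $1/2$. By Step 1,
$$
Z(t)\in\mathcal R',\ \ j\in J,\ \ t\text{ is $j$-quiet}\quad\Longrightarrow\quad Z_{\ell(j)}(t)>\tfrac12. \tag{4.1}
$$

*Step 2: quiet times recur.* Take $\theta\le\min(\eta_0,\bar a_*/2)$. Consider a trial path or a critical priority solution that stays in $\mathcal R$. If station $j$ has no high-priority class, all times are $j$-quiet. Otherwise let $k$ be its lowest high-priority class.

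At times that are not $j$-quiet, we have $(Fa)_k\ge1-\theta$, whereas $(F\bar a)_k\le1-\bar a_*$. By (2.1), $(FB^{-1}Z)_k$ then decreases at rate at least $\bar a_*/2$. This quantity is nonnegative and bounded on $\mathcal R$. So an interval with no $j$-quiet time has length at most a constant $T_1$, which does not depend on $\theta$.

*Step 3: choice of $z^*$.* Run a critical priority solution from a point of $\mathcal R'$ for time $T_1+1$, and let $z^*$ be its endpoint. The path is admissible and $f$ is nondecreasing along it, so it stays in $\mathcal R'$.

Each $j\in J$ has a last $j$-quiet time in this interval. At that time $Z_{\ell(j)}>1/2$, by (4.1). After it, class $\ell(j)$ is not served. Hence $z^*_{\ell(j)}>1/2$.

*Step 4: trial paths are trapped.* Require also that $\theta T_1\le\frac12\min_km_k$. Suppose that a trial path from $z^*$ first has $Z_{\ell(j)}=0$, for some $j\in J$, at time $t_0$. On $[0,t_0]$ the path is admissible and $f$ is constant, so it stays in $\mathcal R'$.

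Let $s$ be the last $j$-quiet time in $[0,t_0]$, or $s=0$ if there is none. Then $Z_{\ell(j)}(s)>1/2$ and $t_0-s\le T_1$. On $(s,t_0]$ we have $a_{\ell(j)}\le\theta$, so $\dot Z_{\ell(j)}\ge-\theta/m_{\ell(j)}$. This gives $Z_{\ell(j)}(t_0)>0$, a contradiction.

Thus every trial path from $z^*$ is admissible and stays in $\mathcal R$. ∎

*Proof of Proposition 4.1.* Put $\varepsilon_0=\theta/4$. Every $J$-saturated solution with $e\le c\le(1+\varepsilon_0)e$ is a trial path. Let $Z^\circ$ be a $J$-saturated solution from $z^*$ with $c_j=1+\varepsilon_0$ for $j\notin J$. It is bounded, by Lemma 4.1.

(a) Suppose $Q_{JJ}$ is singular. Then there is $u\ne0$, supported on $\mathcal L_J$, with $(Vu)_J=0$ and $|B^{-1}u|\le\varepsilon_0\bar a_*$. Apply Lemma 3.1 with parameter $\varepsilon_0$. It shows that
$$
t\mapsto Z^\circ((1-\varepsilon_0)t)+(1-\varepsilon_0)tu
$$
is a trial path from $z^*$. This path is unbounded, contradicting Lemma 4.1.

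(b) Apply Lemma 3.2 to $Z^\circ$, with both parameters equal to $\varepsilon_0$, on any initial interval where $x$ does not vanish. The dilated path is a trial path from $z^*$, so it is bounded by $C_0$. The interval therefore has length at most $C_0/(\gamma_0\varepsilon_0)$. So $Z^\circ$ reaches a state $z^\circ$ with $z^\circ_{\mathcal N}=0$.

Let $x_0\ge0$ with $|x_0|\le1/2$. For small $\gamma'>0$, the constant effort $\bar a-\gamma'B^{-1}\iota x_0$ moves the state from $z^\circ$ to $z^\circ+\iota x_0$. This is a trial path, because no class in $\mathcal N$ exceeds $1/2$ along it.

Trial paths can be concatenated, and they can be translated in the coordinates $\mathcal L_J$. Lemma 4.1 therefore gives
$$
|x(t)|\le C_0\quad\text{for every trial path with }|x(0)|\le\tfrac12. \tag{4.2}
$$
Saturated solutions can be rescaled, so (b) follows with $C_2=2C_0$.

(c) Rescale so that $|x(0)|\le1/2$. When $J=\mathcal J$, the dilation of a saturated solution, with both parameters equal to $\varepsilon_0$, is a trial path. By (4.2) and Lemma 3.2, $x$ vanishes by time $C_0/(\gamma_0\varepsilon_0)$. ∎

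## 5. Proof of Theorem 2.1

**Part (a).** Fix a nonempty set $J$, and put $A=BF^{-1}$. When the classes are ordered by priority, $F$ is triangular with unit diagonal. Also $\det(I-P^T)>0$. Hence $\det A>0$.

The principal submatrix of $A^{-1}=FB^{-1}$ indexed by $\mathcal L_J$ is $Q_{JJ}$. Jacobi's identity gives
$$
\det Q_{JJ}=\det A_{\mathcal N\mathcal N}/\det A .
$$
If $\mathcal N$ is empty, we are done. Otherwise $A_{\mathcal N\mathcal N}$ is invertible by Proposition 4.1(a), and we must show that its determinant is positive.

Take $c_j=1$ on $J$ and $c_j=1+\varepsilon_0$ off $J$. For $y\in\mathbb R^{\mathcal N}$, extended by zero on $\mathcal L_J$, define $a=a(y)$ by $(Fa)_k=c_{s(k)}-y_k$. For $\omega\in[0,1]$, put
$$
v^\omega(y)=\lambda-(I-\omega P^T)M^{-1}a(y),\qquad\Psi_\omega(y)=\min\big(y,\,v^\omega_{\mathcal N}(y)\big),
$$
where the minimum is componentwise. Let $\bar y_k=c_{s(k)}-(F\bar a)_k$. This is positive on $\mathcal N$ and zero on $\mathcal L_J$.

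*The zeros of $\Psi_\omega$ are uniformly bounded.* At a zero we have $y\ge0$. Also $a_k=y_{k^+}-y_k$, where $k^+$ is the next higher class at $s(k)$; for the top class, read $y_{k^+}$ as $c_{s(k)}$.

If $a_k<0$, then $y_k>0$, and therefore $v_k^\omega=0$. Consequently the negative part $n$ of $M^{-1}a$ satisfies $n\le P^Tn$, which forces $n=0$. Thus $a\ge0$ and $0\le y_k\le c_{s(k)}$. The Brouwer degree of $\Psi_\omega$ on a large ball is therefore independent of $\omega$.

*The degree at $\omega=0$.* At a zero, $a_k\le m_k\lambda_k\le\bar a_k$ for $k\in\mathcal N$. Hence $y\ge\bar y>0$ on $\mathcal N$, and so $v^0_{\mathcal N}=0$. This equation has exactly one solution, and that solution is a zero of $\Psi_0$. Near it, $\Psi_0$ is affine with matrix $(M^{-1}F^{-1})_{\mathcal N\mathcal N}$, which is triangular with positive diagonal. The degree is $1$.

*The degree at $\omega=1$.* Here $v^1(y)=A(y-\bar y)$. At a zero, $Z(t)=tv^1(y)$ with efforts $a(y)$ is a $J$-saturated solution with $x(0)=0$. By Proposition 4.1(b), $v^1_{\mathcal N}(y)=0$. So $y=\bar y$ is the only zero, and near it $\Psi_1$ is affine with matrix $A_{\mathcal N\mathcal N}$. The degree equals the sign of $\det A_{\mathcal N\mathcal N}$, which is therefore positive.

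**Part (b).** First suppose that $Z_{\mathcal H}(0)=0$, and let $J=\{j:Z_{\ell(j)}(0)>0\}$. As long as these buffers stay positive, the solution is $J$-saturated with $x(0)=0$. By Proposition 4.1(b) and (3.1), it does not move. Hence it is constant for all time.

We next claim that there is $T$ such that every critical priority solution with $|Z_{\mathcal H}(0)|=1$ has $|Z_{\mathcal H}(t)|\le1/2$ for some $t\le T$.

Suppose not, and take solutions $Z^n$ with $|Z^n_{\mathcal H}(0)|=1$ and $|Z^n_{\mathcal H}|>1/2$ on $[0,n]$. Along a subsequence, each $Z^n_{\ell(j)}(0)$ either converges or tends to infinity. Let $J$ be the set of stations of the second kind. After subtracting the initial values in $\mathcal L_J$, a further subsequence converges to a $J$-saturated solution with $c=e$ and $|Z_{\mathcal H}|\ge1/2$ at all times.

This limit is bounded, by Proposition 4.1(b) and (3.1). Its workload is nondecreasing by (2.1), so the workload converges. A limit of its time shifts therefore has $\mathsf Ca=e$. That limit is a $\mathcal J$-saturated solution with $|Z_{\mathcal H}|\ge1/2$ at all times, contradicting Proposition 4.1(c). The claim follows.

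By scaling and iteration, $Z_{\mathcal H}$ reaches zero by time $2T|Z_{\mathcal H}(0)|$. The solution is constant from then on, as shown above.

**Part (c).** Let $\zeta(t)=\zeta(0)-Rbt+Ry(t)$ be a fluid path. By (F2), $\zeta$ and $y$ are Lipschitz. Put
$$
Z_{\mathcal L}(t)=\zeta(rt),\qquad Z_{\mathcal H}=0,\qquad a=\bar a-B^{-1}\dot Z .
$$
For small $r$ we have $a\ge0$. Also $\mathsf Ca=e+rb-r\dot y(rt)$. Thus $Z$ is a noisy solution of level $0$, and Lemma 3.4(b) shows that it vanishes from some time on. ∎

## 6. Proof of Theorem 2.2

We drop the superscript $r$. Constants denoted by $C$ do not depend on $r$ or on the initial state.

### 6.1. Network dynamics

Let $E_k(t)$ and $D_k(t)$ count the external arrivals and the service completions of class $k$. Let $T_k(t)=\int_0^ta_k$ be the work performed on class $k$. Keeping track of the residual times, as in [15], gives
$$
E_k(t)=\lambda_kt+\lambda_k\big(U_{e,k}(t)-U_{e,k}(0)\big)+\sum_{i\le E_k(t)}\big(1-\lambda_ku_k(i)\big),
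$$
$$
D_k(t)=\frac{T_k(t)+U_{s,k}(t)-U_{s,k}(0)}{m_k}+\sum_{i\le D_k(t)}\Big(1-\frac{v_k(i)}{m_k}\Big).
$$
Consequently
$$
Z(t)=Z(0)+\lambda t-BT(t)+\xi(t),\qquad\xi(t)=\mathsf M(t)+G\big(U(t)-U(0)\big), \tag{6.1}
$$
where $G$ is a fixed matrix and
$$
\mathsf M(t)=\sum_k\sum_{i\le E_k(t)}e^{(k)}\big(1-\lambda_ku_k(i)\big)+\sum_k\sum_{i\le D_k(t)}\Big[\phi_k(i)-p_k-(e^{(k)}-p_k)\Big(1-\frac{v_k(i)}{m_k}\Big)\Big].
$$
On every bounded interval, the network is thus a noisy solution.

Each summand of $\mathsf M$ is centered and is drawn afresh at the event that adds it. So $\mathsf M$ is a martingale for the natural filtration of the network. Since $T_k(t)\le2t$, the expected number of events by time $t$ is at most $C(1+t)$.

Let $\Delta(t)$ be the largest interarrival time or service requirement drawn in $(0,t]$. Put $\Xi(t)=\Delta(t)+\sup_{s\le t}|\mathsf M(s)|$. Doob's inequality and Wald's identity give
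$$
\mathbb E\,\Xi(t)^2\le C(1+t). \tag{6.2}
$$
The maximum of $n$ i.i.d. square-integrable variables is $o(\sqrt n)$ in probability. Therefore
$$
r\Delta(t/r^2)\to0\quad\text{in probability, for each }t. \tag{6.3}
$$

### 6.2. Tightness of stationary distributions

Fix $x\ge1$ and $\delta\in(0,1)$, and put $t=C_3x/r$, where $C_3$ is chosen below. Suppose that $|X(0)|\le x$ and $\Xi(t)\le\delta x$.

Then $|\xi|\le Cx$ on $[0,t]$, so Lemma 3.4(a) gives $|Z|\le Cx$ there. By (6.1),
$$
T(s)\ge\bar as-Cx\,e .
$$
All initial residual times have therefore expired by a time $s_1=C_4x$, where $C_4$ does not depend on $C_3$ or $\delta$.

On $[s_1,t]$ we then have $|U|\le2K\delta x$ and $|\xi-\xi(s_1)|\le C\delta x$. For $C_3$ large enough, Lemma 3.4(b) applies on this interval and gives $|X(t)|\le C\delta x$. Fix $\delta$ so that this bound is at most $x/2$.

By (6.2), $\mathbb P(\Xi(t)>\delta x)\le C/(rx)$. Under a stationary distribution, it follows that
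$$
\mathbb P(|X|>x/2)\le\mathbb P(|X|>x)+C/(rx).
$$
Summing over $x=2^iy/r$, $i\ge1$, proves the tail bound in Theorem 2.2(b) for $y\ge r$. For $y<r$ the bound is trivial.

### 6.3. State space collapse

Suppose that $r|X(0)|$ is tight. By (6.2) and Lemma 3.4(a), the suprema of $r|\xi|$ and $r|Z|$ over $[0,t/r^2]$ are tight. By (6.1) and the two identities preceding it,
$$
r^2T(t/r^2)\to\bar at,\qquad r^2D(t/r^2)\to\alpha t,\qquad r^2E(t/r^2)\to\lambda t, \tag{6.4}
$$
in probability, uniformly on compact sets.

Donsker's theorem and a random time change show that $r\mathsf M(\cdot/r^2)$ converges to a Brownian motion with covariance $\Gamma$. The convergence is joint with any limit of $rX(0)$, and the two limits are independent. If $rU(0)\to0$ in probability, then by (6.3) the process $r\xi(\cdot/r^2)$ has the same limit.

Theorem 2.1(b) and compactness give the following deterministic statement. For every $\delta>0$ there is $\delta'>0$ such that, if $r\le\delta'$, every noisy solution of level $\delta'$ with $|Z(0)|\le1$ satisfies:

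- $|Z_{\mathcal H}(T_0)|\le\delta$;
- $\sup_{s\le T_0}|Z_{\mathcal H}(s)|\le\delta$, provided also that $|Z_{\mathcal H}(0)|\le\delta'$.

Assume now that $rU(0)\to0$. On the event that $r|Z|\le A$ throughout $[0,t/r^2]$, apply this statement to every window of length $T_0A/r$, with space and time divided by $A/r$. In diffusion time these windows have length $T_0Ar\to0$. The limit of $r\xi(\cdot/r^2)$ is continuous, so the rescaled noise on all windows tends to zero uniformly, in probability. Letting $A\to\infty$, we obtain
$$
\sup_{t_1\le s\le t}r|Z_{\mathcal H}(s/r^2)|\to0\quad\text{in probability} \tag{6.5}
$$
for every $t_1>0$. If also $rZ_{\mathcal H}(0)\to0$, then (6.5) holds with $t_1=0$.

### 6.4. Identification of the limit

Let $Y(t)=(e+rb)t-\mathsf CT(t)$ be the unused capacity. The component $Y_j$ increases only when station $j$ is empty. Multiplying (6.1) by $RV$ gives
$$
Z_{\mathcal L}(t)=Z_{\mathcal L}(0)+RV\xi(t)-RV_{\mathcal H}\big(Z_{\mathcal H}(t)-Z_{\mathcal H}(0)\big)-rRbt+RY(t),
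$$
where $V_{\mathcal H}$ consists of the columns of $V$ indexed by $\mathcal H$.

Assume the hypothesis of part (a). After diffusion scaling, the terms on the right other than $RY$ converge to $\zeta+\beta(t)-Rbt$. Here $\beta$ is a Brownian motion with covariance $\Sigma$. By Theorem 2.1(a) and (F2), the scaled pair $(Z_{\mathcal L},Y)$ is tight and its limits are continuous. The identity $\int(Z_{\ell(j)}\wedge1)\,dY_j=0$, written for the scaled processes, passes to the limit.

The martingales $rRV\mathsf M(\cdot/r^2)$ are bounded in $L^2$ at each time, and $Z$ and $Y$ are adapted to their filtration. Hence $\beta$ is a martingale for the filtration generated by the limit processes. Every limit point is therefore the SRBM, and (F1) proves part (a).

For part (b), Theorem 2.1(c) and (F3) show that the SRBM has a unique stationary distribution. Start network $r$ in stationarity. By Section 6.2, $r|X(0)|$ is tight.

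By (6.4), with probability tending to one, all initial residual times have expired by time $1/r^2$. Hence $rU(1/r^2)\to0$ by (6.3), and stationarity gives $rU(0)\to0$. Then (6.5) and stationarity give $rZ_{\mathcal H}(0)\to0$.

Part (a) now applies along any subsequence on which $rZ_{\mathcal L}(0)$ converges in law. The limiting SRBM is stationary, so that law is its unique stationary distribution. This proves (1.1). ∎

## 7. Proofs of Theorem 2.3 and Corollary 2.1

*Proof of Theorem 2.3(a).* Without robust stability, some $(\eta/2,0)$-solution is unbounded. Let $(Z,a)$ be the solution given by Lemma 3.3. Start the stochastic network from $\lceil nZ(0)\rceil$, and use the efforts $a(t/n)$.

As long as no buffer is empty, the queue length vector differs from $nZ(t/n)$ by at most $K+|\xi(t)|$. Since $T_k(t)\le2t$, the strong law of large numbers gives $|\xi(t)|\le c_0t+\Xi_0$ for all $t$. Here $\Xi_0$ is a finite random variable that does not depend on the efforts.

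Choose $n$ so that $\mathbb P(K+\Xi_0\le c_0n)\ge1/2$. On this event, the conclusions of Lemma 3.3, rescaled by $n$, apply at all times. ∎

*Proof of Theorem 2.3(b).* Put $w=Qe$ and $\mathcal V(z)=\max_j(Vz)_j/w_j$. If $j$ attains the maximum, the sign pattern of $R$ gives
$$
(RVz)_j\ge\mathcal V(z)(Rw)_j=\mathcal V(z).
$$
Also $z_{\mathcal L}=RVz-RV_{\mathcal H}z_{\mathcal H}$. So there is $\delta\in(0,1)$ with the following property: if $z\ge0$ is nonzero and $|z_{\mathcal H}|\le\delta|z|$, then $z_{\ell(j)}>\delta|z|$ for every maximizing $j$.

Critical priority solutions have nondecreasing workload, so $|Z(t)|/|Z(0)|$ is bounded below. By (2.4) and compactness, there are $T$ and $\eta\le\delta$ such that every $(\eta,0)$-solution with $|Z(0)|=1$ satisfies $|Z_{\mathcal H}(T)|\le\delta|Z(T)|$.

For any $(\eta,0)$-solution, each $t'\ge T|Z(0)|$ can be written as $t+T|Z(t)|$, by the intermediate value theorem. By scaling, $|Z_{\mathcal H}(t')|\le\delta|Z(t')|$ at all such times. Then (2.1) and (2.3) show that $\mathcal V(Z)$ is nonincreasing after time $T|Z(0)|$. So all these solutions are bounded, and the network is robustly stable.

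When $d=2$, a completely-$\mathcal S$ matrix $R=Q^{-1}$ has positive diagonal. This forces $\det Q>0$, so $R$ is an $\mathcal M$-matrix, as also noted in [11]. The reverse implication is Theorem 2.1. ∎

**Lemma 7.1.** *Let $W^k(z)=(FB^{-1}z)_k$. Let $w\in(0,\infty]^K$ be finite on $\mathcal L$, and put $\mathcal V(z)=\max_kW^k(z)/w_k$. Suppose that $W^k(z)/w_k<\mathcal V(z)$ whenever $z\ge0$ is nonzero and $z_{H(k)}=0$. Then the network is robustly stable.*

*Proof.* By compactness of the simplex, there is $\eta\le\bar a_*$ such that, for $z\ne0$, every maximizing $k$ has some $l\in H(k)$ with $z_l>\eta|z|$. Along an $(\eta,0)$-solution, (2.3) then gives $(Fa)_k\ge(F\bar a)_k$ for every maximizing $k$. By (2.1), $\mathcal V(Z)$ is nonincreasing. ∎

*Proof of Corollary 2.1.* (a) Take $w=(I-\Theta)^{-1}e$ on $\mathcal L$, and $w=\infty$ on $\mathcal H$. Note that $W^{\ell(j)}(z)=(Vz)_j$. If $z\ne0$ and station $j$ is empty, then
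$$
(Vz)_j\le(\Theta Vz)_j\le\mathcal V(z)(\Theta w)_j<\mathcal V(z)w_j .
$$
Lemma 7.1 applies.

(b) Apply (a) with $\Theta_{12}=q_1$, $\Theta_{21}=q_2$ and zero diagonal.

For the converse, give lowest priority to classes that attain $q_1$ and $q_2$. Then $\det Q=Q_{11}Q_{22}(1-q_1q_2)\le0$. So $R$ is undefined or has negative diagonal.

(c) Number the classes along the route, and put $N_k=z_1+\dots+z_k$, with $N_0=0$. Then $W^k=\sum_{l\in H(k)}m_lN_l$. Put
$$
\mu_k=\sum_{l\in H(k)}m_l,\qquad \bar W^k=W^k/\mu_k,\qquad \theta_k=m_k/\mu_k ,
$$
and fix $0<\delta<\min_k\theta_k$. Suppose $z\ne0$ and $z_k=0$, so that $N_k=N_{k-1}$.

Under first-buffer-first-served, $\theta_kN_k\le\bar W^k\le N_k$. Take $w_k=\mu_k\delta^{-k}$. Then $\bar W^1=0$ if $k=1$. If $k>1$, then
$$
\bar W^k\le N_{k-1}\le\bar W^{k-1}/\theta_{k-1}<\delta^{-k}\mathcal V .
$$

Under last-buffer-first-served, $N_l\le\bar W^l$ for every $l$. Take $w_k=\mu_k(1-\delta^k)$. Then $N_l\le(1-\delta^l)\mathcal V$ for $0\le l\le K$, and so
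$$
\bar W^k\le\theta_k(1-\delta^{k-1})\mathcal V+(1-\theta_k)\mathcal V<(1-\delta^k)\mathcal V .
$$

Lemma 7.1 applies in both cases. ∎

## 8. Concluding remarks

For priority networks, the two obstacles identified in [3] disappear once the network is known to be robustly stable. Collapse and the structure of the reflection matrix are then conclusions, and Lemma 3.4 supplies the tightness estimate.

The results have limits. Robust stability concerns all directions $b$ at once. For $d\ge3$ we do not claim that it is necessary for (1.1) in one given direction. We do not know whether, for generic parameters, it is enough to perturb the constants of the network while keeping the priority rule exact. Finally, Section 4 uses the fact that the high-priority dynamics do not depend on the sizes of the nonempty lowest-priority buffers. First-in-first-out networks lack this property, so they need a different argument.

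## Appendix A. Proof of Lemma 3.3

Put $\theta=\eta/12$. Choose $\kappa\in(0,1/2]$, and then $\sigma>0$, so small that the following three conditions hold:

- every vector $u$ with $|u|\le L(K\sigma+\kappa)$ satisfies $|B^{-1}u|\le\theta\bar a_*$;
- $\sigma\max_j(Ve)_j\le\frac12\kappa\eta\min_km_k$;
- $(K+1)\sigma\le\eta/4$.

Put $\delta=\sigma/5$.

*Step 1: an almost closed expanding loop.* By hypothesis and scaling, for every $n$ there is an $(\eta/2,0)$-solution that starts with norm below $1$ and ends with norm $4^n$. Consider the last times at which its norm equals $4^i$, for $0\le i\le n$. If $n$ is large, the normalized states at two of these times are within $\delta$ of each other.

After rescaling, we obtain an $(\eta/2,0)$-solution $\psi$ on an interval $[0,\tau]$ with
$$
|\psi(0)|=1\le|\psi(s)|,\qquad g:=|\psi(\tau)|\ge4,\qquad|\psi(\tau)/g-\psi(0)|\le\delta .
$$

*Step 2: adding a safety stock.* Let $h(s)=\min_{s\le s'\le\tau}|\psi(s')|$. This function increases from $1$ to $g$, and $0\le\dot h\le L$. It increases only when $h=|\psi|$.

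Define
$$
\chi=h^{-\kappa}(\psi+\sigma he),
$$
and use the new time variable $t$ given by $dt=h^{-\kappa}ds/(1-\theta)$. Let $[0,\tau']$ be its range. Then
$$
\frac{d\chi}{dt}=(1-\theta)(\dot\psi+u),\qquad u=\dot h\Big((1-\kappa)\sigma e-\kappa\frac\psi h\Big).
$$
We have $|u|\le L(K\sigma+\kappa)$. If $\psi_k>\frac\eta2|\psi|$, the second condition above gives $(Vu)_{s(k)}\le0$.

By Lemma 3.1, $\chi$ has efforts $a'\ge0$ with $\mathsf Ca'\le(1+\frac34\eta)e$ and
$$
\psi_k>\tfrac\eta2|\psi|\ \Longrightarrow\ (\mathsf Ca')_{s(k)}\ge1\ \text{ and }\ (Fa')_k\ge1-\tfrac34\eta. \tag{A.1}
$$
Moreover $\chi\ge\sigma e$ and $|\chi|\ge1+K\sigma$. With $\Lambda=g^{1-\kappa}\ge2$, we also have
$$
|\chi(\tau')-\Lambda\chi(0)|\le\Lambda\delta .
$$

*Step 3: repeating the loop.* Divide time into consecutive periods of lengths $\Lambda^i\tau'$, for $i\ge0$. At time $\Lambda^it'$ into period $i$, use the effort $(1+\varepsilon)a'(t')$. Let $Z$ be the resulting path started from $\chi(0)$.

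Period $i$ ends by time $2\Lambda^i\tau'$. Summing the mismatches at the ends of earlier periods, and the effect of the factor $1+\varepsilon$, gives
$$
Z=\Lambda^i\big(\chi(t')+o\big),\qquad|o|\le2\delta+C\varepsilon\tau' .
$$
Choose $\varepsilon\in(0,\eta]$ so small that $|o|\le3\delta$ and $(1+\varepsilon)(1+\frac34\eta)\le1+\eta$. Choose $c_0>0$ so that $c_0(1+t)\le\delta\Lambda^i$ throughout period $i$, for every $i$.

A function $Z'$ as in the lemma has the form $\Lambda^i(\chi+o')$ with $|o'|\le4\delta<\sigma$. It is therefore strictly positive, and $|Z'|\ge\Lambda^i\ge c_0(1+t)$.

Finally, $Z'$ is a positive multiple of $\psi+p$, where
$$
|p|=|\sigma he+h^\kappa o'|\le(K+1)\sigma|\psi|\le\tfrac\eta4|\psi| .
$$
So $Z'_k>\eta|Z'|$ implies $\psi_k>\frac\eta2|\psi|$, and (A.1) yields (2.3). Taking $Z'=Z$ shows that $Z$ itself is an $(\eta,\varepsilon)$-solution. ∎
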